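\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\GR}{\Gamma_{\rm R}}
\newcommand{\im}{{\rm i}}

\begin{document}

\begin{center}
{\Large\bf Leptogenesis from Oscillations\\ with Strong Washout in All Flavours}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Oscillations of non-degenerate sterile neutrinos above the electroweak scale are known to explain the baryon asymmetry if one lepton flavour is only weakly washed out. This requires a small diagonal element of the light-neutrino mass matrix. We show that the requirement can be dropped without extending the type-I seesaw. While the flavour asymmetries are being erased, a power-suppressed fraction leaks into right-handed electrons and is later converted into $B-L$. We obtain this fraction from a sum rule that is independent of the rates of the other spectator processes. For inverted ordering with maximal $m_{ee}$, the observed asymmetry results for sterile masses in the ratio $1:2:3$ with $M_1$ between $10^5$ and $10^6\GeV$. To leading order in large Yukawa couplings, the stored charge does not depend on the light-neutrino masses and phases. With two sterile neutrinos, a mass splitting of about $2\%$ suffices. The reheat temperature must be of order $10^{10}\GeV$ or higher.
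\end{abstract}

\section{Introduction}

The type-I seesaw~\cite{Minkowski} accounts for small neutrino masses and, through Leptogenesis~\cite{FY}, for the baryon asymmetry of the Universe (BAU). For hierarchical sterile neutrinos with generic couplings, decays produce enough asymmetry only for masses above about $10^9\GeV$~\cite{DI}. A near degeneracy of the masses removes this bound~\cite{PU}. For non-resonant decays, flavour effects and large Yukawa couplings have been shown to lower it to about $10^6\GeV$~\cite{RPR,Moffat}.

A second source of asymmetry is the oscillation of sterile neutrinos while they are produced at temperatures far above their masses, the ARS mechanism~\cite{ARS,AS}. It generates asymmetries in the individual lepton flavours that sum to zero. The relevant interactions are
\begin{equation}
-{\cal L}\supset\tfrac12\bar NMN+\big(\bar NY\ell\tilde\phi^\dagger+\phi^\dagger\bar{\rm R}h\ell+{\rm h.c.}\big)\,,
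\end{equation}
where $\ell_a$ and ${\rm R}_a$ are the left- and right-handed leptons of the Standard Model (SM), $M={\rm diag}(M_1,M_2,M_3)$ and $h={\rm diag}(h_e,h_\mu,h_\tau)$. We write $Y_{ia}=\sqrt{2M_i}\,y_{ia}/v$ with $v=246\GeV$. The light-neutrino mass matrix and the washout parameters are then
\begin{equation}
m_{ab}=\sum_iy_{ia}y_{ib}\,,\qquad K_{ia}=|y_{ia}|^2/m_\star\,,\qquad m_\star=1.07\meV\,.
\end{equation}

Garbrecht~\cite{G} showed that the ARS source can explain the BAU for non-degenerate masses above the electroweak scale, with an example at $M_1:M_2:M_3=1:2:3$ and $M_1=4.8\,{\rm TeV}$. The asymmetry survives there because $\sum_iK_{ie}\approx1$. This condition is restrictive, since the triangle inequality gives
\begin{equation}
\label{triangle}
\sum_iK_{ia}\geq|m_{aa}|/m_\star\,,
\end{equation}
and inverse decays suppress the flavour $a$ by roughly $\exp(-\sum_iK_{ia})$. For inverted ordering, $|m_{ee}|\geq18\meV$~\cite{Granelli}. If moreover the Majorana phases maximise $|m_{ee}|$, then $|m_{\mu\mu}|\approx|m_{\tau\tau}|\approx25\meV$. Every flavour is then suppressed by ${\rm e}^{-20}$ or more, whatever the Yukawa couplings. In line with this, the scan of Ref.~\cite{KST} for two sterile neutrinos finds that, for phases leading to strong washout, Leptogenesis from freeze-in ceases to work above about $500\GeV$.

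Here we show that no weakly washed-out flavour is needed. During their finite lifetime, the flavour asymmetries drive the electron Yukawa interaction, and a fraction of order $h_e^2/\sum_i|Y_{ie}|^2$ ends up in ${\rm R}_e$. Sterile neutrinos cannot erase this charge. When they become non-relativistic, their lepton-number violating (LNV) reactions turn it into $B-L$, which freezes out before ${\rm R}_e$ has fully equilibrated. The exponential suppression is thus replaced by a power. We construct Yukawa couplings that use this effect for a generic light-neutrino mass matrix, and we evaluate the least favourable case just described in detail. The BAU is obtained for non-degenerate masses down to $M_1\approx10^5\GeV$, an order of magnitude below the scale reached with non-resonant decays in Refs.~\cite{RPR,Moffat}.

Several ingredients are known. That ${\rm R}_e$ protects a primordial asymmetry was found in Refs.~\cite{CDEO,CKO}. Its conversion into $B-L$ by sterile neutrinos is wash-in Leptogenesis~\cite{washin,MSW,MW}, where the initial charge is supplied by physics beyond the seesaw. In our case the seesaw generates it. The equations of Ref.~\cite{G} already contain ${\rm R}_e$, and its partial equilibration appears there as a small correction at a point with weak washout. Closest to our work are Refs.~\cite{GS,GKT}, which show that slow spectators can hide an early asymmetry from strong washout. Ref.~\cite{GKT} finds enhancements of up to two orders of magnitude for an unflavoured source and masses of $5\times10^{12}\GeV$ and above. To our knowledge, the sum rule below and the viability of the ARS source under strong washout of all flavours are new. Other recent extensions of low-scale Leptogenesis use three quasi-degenerate states~\cite{DGK} or thermal flavour coherences with GeV-scale masses~\cite{LP}, neither of which enters here.

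In Section~\ref{sec:calc}, we derive the stored charge and the resulting BAU. Section~\ref{sec:ex} presents the couplings, the examples and the accuracy of the calculation, and Section~\ref{sec:concl} concludes.

\section{Lepton Asymmetry, Washout and Wash-In}
\label{sec:calc}

The evolution has two stages. At $T\gg M_i$, the flavour asymmetries are produced and erased, leaving behind a charge in ${\rm R}_e$. At $T\lesssim M_i$, that charge is converted into $B-L$.

\paragraph*{Kinetic equations.--}
A dot denotes the derivative with respect to $\eta=1/T$, and $a_{\rm R}=T^2/H=7.11\times10^{17}\GeV$. We neglect the running of couplings, so that reactions with rates proportional to $T$ have constant rates in $\eta$. Densities are measured in units of $T^3/6$ and chemical potentials in units of $T$. Let $L_a$ be the lepton number of flavour $a$ minus $B/3$, let $q$ be the charge in ${\rm R}_e$, and let $x_a=\mu_{\ell a}+\mu_\phi$. The matrices $\delta_\pm$ are the deviations from equilibrium of the densities of sterile neutrinos with helicity $\pm$.

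For $T\gg M_i$, we use the momentum-averaged equations of ARS Leptogenesis~\cite{AS,DGGK}, supplemented by the one for ${\rm R}_e$~\cite{G,BS}:
\begin{subequations}
\label{kin}
\begin{align}
\dot\delta_\pm&=-\im\big[c_0a_{\rm R}M^2\eta^2+\mathfrak h\Gamma_\pm,\delta_\pm\big]-\tfrac12\{\Gamma_\pm,\delta_\pm\}\pm\tfrac12\sum_a\Gamma^a_\pm x_a\,,\\
\dot L_a&={\rm tr}(\Gamma^a_+\delta_+)-{\rm tr}(\Gamma^a_-\delta_-)-x_a\,{\rm tr}\,\Gamma^a\,,\\
\dot q&=\GR{\cal A}\,,\qquad{\cal A}=\mu_{\ell e}-\mu_\phi-\mu_{{\rm R}e}\,.
\end{align}
\end{subequations}
Here $\Gamma^a_+=\Gamma^a$, $\Gamma^a_-=\Gamma^{a*}$, $\Gamma=\sum_a\Gamma^a$ and
\begin{equation}
\Gamma^a_{ij}=\gamma a_{\rm R}Y_{ia}Y^*_{ja}=\frac{8\pi\gamma}{m_\star}\sqrt{M_iM_j}\,y_{ia}y_{ja}^*\,.
\end{equation}
The coefficient of the sterile-neutrino relaxation rate is $\gamma=0.012$~\cite{G,DGGK}. The terms in $x_a$ follow from detailed balance and from the conservation of $\sum_aL_a+{\rm tr}(\delta_+-\delta_-)$. The average of $T/2k$ over momenta $k$ is $c_0=\pi^2/(36\zeta(3))=0.228$, and $\mathfrak h=c_0/(4\gamma)=4.75$ describes the thermal mass. We take $\GR=10^{-2}h_e^2a_{\rm R}=5.6\times10^4\GeV$~\cite{G}, consistent with the equilibration temperature of $85\,{\rm TeV}$ found in Ref.~\cite{BS}.

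Initially there are no asymmetries and no sterile neutrinos, so $\delta_\pm=-r$ times the unit matrix, with $r=9\zeta(3)/(2\pi^2)=0.548$.

When all SM reactions except the electron Yukawa interaction are in equilibrium, the spectator relations of Refs.~\cite{G,washin,BS} can be written as
\begin{subequations}
\label{spec}
\begin{align}
L_e&=\tfrac{13}{6}x_e+\tfrac56q\,,\qquad L_\mu+L_\tau=\tfrac{37}{15}(x_\mu+x_\tau)-\tfrac{8}{15}q\,,\\
{\cal A}&=\tfrac56x_e-\tfrac{4}{15}(x_\mu+x_\tau)-\tfrac{11}{10}q\,.
\end{align}
\end{subequations}
We will not assume that they hold during the first stage.

\paragraph*{Flavour asymmetries from oscillations.--}
Define $\nu_i=(\delta_+-\delta_-)_{ii}$ and $G_{ia}=\Gamma^a_{ii}$. Separating diagonal from off-diagonal elements in Eqs.~(\ref{kin}) gives, without approximation,
\begin{equation}
\label{diag}
\dot L_a=s_a-\sum_iG_{ia}(x_a-\nu_i)\,,\qquad
\dot\nu_i=s_i+\sum_aG_{ia}(x_a-\nu_i)\,.
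\end{equation}
The sources $s_a$ and $s_i$ contain the off-diagonal elements of $\delta_\pm$, and they sum to zero. To first order in $\Gamma$, for $i\neq j$,
\begin{equation}
\label{F}
\delta_{\pm ij}=r\Gamma_{\pm ij}F_{ij}\,,\qquad
F_{ij}(\eta)=\int_0^\eta d\eta'\,{\rm e}^{-\im\omega_{ij}(\eta^3-\eta'^3)/3}\,,
\end{equation}
where $\omega_{ij}=c_0a_{\rm R}(M_i^2-M_j^2)$. It follows that
\[
s_a=-4r\sum_{i>j}{\rm Im}(\Gamma^a_{ji}\Gamma_{ij})\,{\rm Im}F_{ij}\,.
\]
The $s_i$ vanish at this order, because they involve only $|\Gamma_{ij}|^2F_{ij}$, which is the same for both helicities. Integrating over time, we recover the source of Refs.~\cite{AS,DG,DGGK}:
\begin{equation}
\label{source}
S_a=\int_0^\infty s_a\,d\eta=4rJ\sum_{i>j}\frac{{\rm Im}(\Gamma^a_{ji}\Gamma_{ij})}{\omega_{ij}^{2/3}}\,.
\end{equation}
The constant is evaluated by substituting $z'=uz$ and integrating over $z$ first:
\begin{equation}
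J=\int_0^\infty\!dz\int_0^z\!dz'\sin\frac{z^3-z'^3}{3}=\frac{\Gamma_{\rm E}(1/3)^2}{2\cdot3^{5/6}}=1.436\,,
\end{equation}
with $\Gamma_{\rm E}$ the Euler function. The expansion parameter is ${\rm tr}\,\Gamma/\omega_{ij}^{1/3}$. The first correction is calculated in Appendix~\ref{app:nlo}.

\paragraph*{Sum rule for the right-handed electrons.--}
Suppose that all flavours and all $N_i$ equilibrate while $T\gg M_i$, at rates much larger than $\GR$. We may then work to first order in $\GR$: we solve Eqs.~(\ref{kin}) with $\GR=0$ and compute the stored charge as $q_0=\GR\int{\cal A}\,d\eta$. In that solution, all asymmetries vanish initially. They also vanish once equilibrium is reached, because every conserved charge is zero. This is enough to determine the time integrals
\begin{equation}
X_a=\int x_a\,d\eta\,,\qquad V_i=\int\nu_i\,d\eta\,.
\end{equation}

First, consider the spectators. Collect the asymmetries of the SM species in a vector $\mathbf c$ and their chemical potentials in $\boldsymbol\mu$. Let $\mathbf n_k$ be the change of particle numbers in the $k$-th SM reaction and $\gamma_k>0$ its rate, with the electron Yukawa interaction left out. Let $\mathbf e_a$ add one $\ell_a$ and one $\phi$. Since only the sterile neutrinos change $L_a$,
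\begin{equation}
\dot{\mathbf c}=-\sum_k\gamma_k\,\mathbf n_k(\mathbf n_k\cdot\boldsymbol\mu)+\sum_a\dot L_a\,\mathbf e_a\,.
\end{equation}
Both $\dot{\mathbf c}$ and $\dot L_a$ integrate to zero. Taking the scalar product of the integrated equation with $\int\boldsymbol\mu\,d\eta$ gives
\begin{equation}
\sum_k\gamma_k\Big(\mathbf n_k\cdot\int\boldsymbol\mu\,d\eta\Big)^2=0\,.
\end{equation}
The time-integrated chemical potentials therefore satisfy the equilibrium condition of every one of these reactions, including those that are still slow when the flavour asymmetries are present. Consequently, Eqs.~(\ref{spec}) with $q=0$ hold for the time integrals, whatever the values of the $\gamma_k$.

Second, integrating Eqs.~(\ref{diag}) gives
\begin{equation}
\label{kirchhoff}
\sum_iG_{ia}(X_a-V_i)=S_a\,,\qquad\sum_aG_{ia}(V_i-X_a)=\int s_i\,d\eta\,.
\end{equation}
These are Kirchhoff's laws for a network with conductances $G_{ia}$ and injected currents $S_a$. For a connected network, they fix the $X_a$ and $V_i$ up to a common shift.

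Third, the shift is fixed by integrating $\sum_aL_a+\sum_i\nu_i=0$:
\begin{equation}
\label{zeromode}
\sum_iV_i+\tfrac{13}{6}X_e+\tfrac{37}{15}(X_\mu+X_\tau)=0\,.
\end{equation}
The stored charge is then
\begin{equation}
\label{sumrule}
\boxed{\;q_0=\GR\Big[\tfrac56X_e-\tfrac{4}{15}(X_\mu+X_\tau)\Big]\,.\;}
\end{equation}
Equations~(\ref{kirchhoff})--(\ref{sumrule}) involve no expansion in $Y$. That expansion enters only when we insert Eq.~(\ref{source}) and set $s_i=0$.

We will need the following solution. Assume that $\mu$ and $\tau$ enter symmetrically, that $G_{1e}=0$, and that $G_{ie}/G_{i\mu}$ is the same for $i=2,3$. Define
\[
G_e=G_{2e}+G_{3e}\,,\qquad G_s=\sum_{i=2,3}(G_{i\mu}+G_{i\tau})\,.
\]
Equations~(\ref{kirchhoff}) are solved by $V_2=V_3=V$, $X_e=V+S_e/G_e$ and $X_\mu=X_\tau=V_1=V-S_e/G_s$. Equation~(\ref{zeromode}) becomes $\frac{101}{10}V=-\frac{13}{6}S_e/G_e+\frac{89}{15}S_e/G_s$, and so
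\begin{equation}
\label{q0}
q_0=\GR\left[\frac56\frac{S_e}{G_e}+\frac{8}{15}\frac{S_e}{G_s}+\frac{3}{10}V\right]
=\frac{\GR S_e}{303}\left[\frac{233}{G_e}+\frac{215}{G_s}\right].
\end{equation}
Since $S_e$ and $G_e$ are both quadratic in the couplings $Y_{ie}$, scaling these couplings up does not reduce the leading term.

\paragraph*{Final baryon asymmetry.--}
At $T\lesssim M_i$, the Majorana masses erase the $\nu_i$, and the spectators obey Eqs.~(\ref{spec}). Inverse decays give $\dot L_a=-W_ax_a$, with
\begin{equation}
W_a=\frac{6}{\pi^2}\sum_iK_{ia}M_i\,(M_i\eta)^3\,{\cal K}_1(M_i\eta)\,,
\end{equation}
where ${\cal K}_1$ is the modified Bessel function. For $W_\mu=W_\tau$, we introduce $p_e=\frac65L_e$ and $p_s=-\frac{15}{8}(L_\mu+L_\tau)$. Then
\begin{subequations}
\label{stage2}
\begin{align}
\dot p_e&=-\tfrac{6}{13}W_e\,(p_e-q)\,,\qquad\dot p_s=-\tfrac{15}{37}W_\mu\,(p_s-q)\,,\\
\dot q&=-\GR\Big[\tfrac{11}{10}q-\tfrac{25}{78}(p_e-q)-\tfrac{32}{555}(p_s-q)\Big]\,,
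\end{align}
\end{subequations}
and $B-L=-\frac56p_e+\frac{8}{15}p_s$. As long as the washout is fast, $p_e=p_s=q=q_0{\rm e}^{-11\GR\eta/10}$. This is the wash-in relation $B-L=-\frac{3}{10}q$~\cite{washin}. We define the efficiency $\kappa$ by the final value $B-L=-\kappa q_0$. With the sphaleron factor $28/79$~\cite{HT} and $g_\star=106.75$,
\begin{equation}
\label{BAU}
\frac Bs=-\frac{28}{79}\,\frac{15}{4\pi^2g_\star}\,\kappa q_0=-1.26\times10^{-3}\,\kappa q_0\,.
\end{equation}
The observed value is $8.7\times10^{-11}$~\cite{Planck}.

The decoupling of $p_e$ and $p_s$ is governed by the optical depths
\begin{equation}
\label{tau}
\tau_e=\frac{36}{13\pi^2}\sum_iK_{ie}I(M_i\eta)\,,\qquad
\tau_s=\frac{90}{37\pi^2}\sum_iK_{i\mu}I(M_i\eta)\,,
\end{equation}
where
\[
I(z)=\int_z^\infty u^3{\cal K}_1(u)\,du\approx\sqrt{\frac\pi2}\,z^{5/2}{\rm e}^{-z}\Big(1+\frac{2.88}{z}+\frac{4.2}{z^2}\Big)\,.
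\]
For strong washout, they fall rapidly through unity. We may approximate the decoupling as sudden, at the times $\eta_{e,s}$ when $\tau_{e,s}=0.56$. (For an exponentially falling $\tau$, this is the mean time of the last reaction.) If $\eta_e<\eta_s$, then between these times $p_e$ is frozen and $p_s=q$, so that $\dot q=-\GR(\frac{277}{195}q-\frac{25}{78}p_e)$. Solving this equation gives
\begin{equation}
\label{kappa}
\kappa\approx{\rm e}^{-1.1\GR\eta_e}\Big[0.713-0.413\,{\rm e}^{-1.42\GR(\eta_s-\eta_e)}\Big]\,.
\end{equation}
The efficiency depends on the $K_{ia}$ only through the decoupling times, which grow logarithmically. In Appendix~\ref{app:bound}, we prove a lower bound on $\kappa$ that does not rely on sudden decoupling.

\section{Example Scenarios}
\label{sec:ex}

\paragraph*{Couplings for a given light-neutrino mass matrix.--}
We regard the columns $y_a$ as vectors in $\mathbb C^3$, so that $m_{ab}=y_a\cdot y_b$ without complex conjugation, as in Ref.~\cite{CI}. For $0<\vartheta<\pi/2$, an orthonormal basis for this product is
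\begin{equation}
n=(1,0,0)\,,\quad
t=\frac{(0,{\rm e}^{\im\vartheta/2},{\rm e}^{-\im\vartheta/2})}{\sqrt{2\cos\vartheta}}\,,\quad
t_\perp=\frac{(0,-{\rm e}^{-\im\vartheta/2},{\rm e}^{\im\vartheta/2})}{\sqrt{2\cos\vartheta}}\,.
\end{equation}
Let $m_{ee}\neq0$. For $a,b\in\{\mu,\tau\}$, define $\beta_a=m_{ea}/\sqrt{m_{ee}}$ and $\Sigma_{ab}=m_{ab}-\beta_a\beta_b$. A complex quadratic form in two variables factorises, so we can write $\Sigma_{ab}=u_aw_b+w_au_b$. We set
\begin{subequations}
\label{family}
\begin{align}
y_e&=\sqrt{m_{ee}}\,t\,,\qquad y_a=\beta_at+A_at_\perp+C_an\,,\\
A&=\frac{{\rm e}^\xi u+{\rm e}^{-\xi}w}{\sqrt2}\,,\qquad C=\im\,\frac{{\rm e}^\xi u-{\rm e}^{-\xi}w}{\sqrt2}\,.
\end{align}
\end{subequations}
Since $A_aA_b+C_aC_b=\Sigma_{ab}$, these couplings reproduce $m_{ab}$ for all $\xi$ and $\vartheta$. The electron flavour has $K_{1e}=0$ and $K_{2e}=K_{3e}=|m_{ee}|/(2m_\star\cos\vartheta)$.

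Only the pair $(3,2)$ contributes to $S_e$. Multiplying out,
\[
{\rm Im}\Big[t_2t_3^*\sum_ay_{3a}y_{2a}^*\Big]=-\frac{|A|^2\sin\vartheta+{\rm Im}(A^\dagger\beta)}{2\cos\vartheta}\,,
\]
and therefore
\begin{equation}
\label{SoverG}
\frac{S_e}{G_e}=-4rJ\,\frac{8\pi\gamma}{m_\star}\,\frac{M_2M_3}{M_2+M_3}\,\frac{|A|^2\sin\vartheta+{\rm Im}(A^\dagger\beta)}{\omega_{32}^{2/3}}\,.
\end{equation}

Now take $\xi$ large, and assume the generic case $\Sigma_{\mu\mu}\Sigma_{\tau\tau}\neq0$, in which $u_\mu$ and $u_\tau$ are nonzero. All $G_{i\mu}$ and $G_{i\tau}$ grow as ${\rm e}^{2\xi}$. The sources $S_{\mu,\tau}$ grow at most as ${\rm e}^{3\xi}$, because the leading parts of $y_\mu$ and $y_\tau$ are parallel. By Eqs.~(\ref{kirchhoff}), the potentials $X_\mu$, $X_\tau$ and $V_i$ then agree up to terms of order ${\rm e}^\xi$, while $S_e/G_e$ is of order ${\rm e}^{2\xi}$. Hence $q_0$ approaches the first term of the last expression in Eq.~(\ref{q0}). For the mass ratios $1:2:3$, this gives
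\begin{equation}
\label{general}
\frac Bs\approx6.7\times10^{-10}\,\kappa\,\sin\vartheta\,\frac{|A|^2}{1\,{\rm eV}}\left(\frac{10^6\GeV}{M_1}\right)^{1/3}.
\end{equation}
The correction of relative order ${\rm e}^{-\xi}$ is odd under $(u,w)\to(-u,-w)$, so its sign can be chosen to increase the asymmetry.

The light-neutrino masses and phases have dropped out of Eq.~(\ref{general}), apart from the logarithms in $\kappa$. They enter through the condition that the washout takes place at $T\gg M_3$. For $\vartheta=\pi/3$, this holds when $|m_{ee}|\gtrsim15\meV$, which includes the whole inverted ordering. For smaller $|m_{ee}|$, one can move $\vartheta$ toward $\pi/2$, at the price of larger couplings. For $\kappa\approx0.25$ and $M_1=3\times10^5\GeV$, the observed BAU requires $|A|^2\approx0.4\,{\rm eV}$.

\paragraph*{Freeze-out asymmetry.--}
We now evaluate one case without expanding in ${\rm e}^{-\xi}$. We take inverted ordering with $m_3=0$, $m_1\approx m_2\approx m=50\meV$, equal Majorana phases and $\theta_{23}=45^\circ$. Then $|m_{ee}|$ is maximal, and Eq.~(\ref{triangle}) excludes a weakly washed-out flavour. The couplings are
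\begin{equation}
\label{ref}
y_e=\sqrt m\,\cos\theta_{13}\,t\,,\quad
y_{\mu,\tau}=\sqrt{\frac m2}\Big[\pm(t_\perp\cosh\xi+\im n\sinh\xi)-\sin\theta_{13}\,{\rm e}^{\im\delta}t\Big]\,.
\end{equation}
Reversing the sign of $\theta_{13}$ exchanges $\mu$ and $\tau$, which leaves the BAU unchanged. We can thus set $\theta_{13}=0$, with an error of order $\sin^2\theta_{13}\approx0.02$, comparable to that from the solar mass splitting.

We choose $\vartheta=\pi/3$ and the mass ratios $1:2:3$. With $g=8\pi\gamma M_1m/m_\star=14.1M_1$, we have
\begin{equation}
G_e=5g\,,\quad G_s=5g\cosh^2\xi\,,\quad S_e=-4rJ\,\frac{3\sqrt3\,g^2\cosh^2\xi}{\omega_{32}^{2/3}}\,.
\end{equation}
The assumptions leading to Eq.~(\ref{q0}) hold, and Eq.~(\ref{BAU}) becomes
\begin{equation}
\label{refBAU}
\frac Bs=2.88\times10^{-11}\,\kappa\,\big(\cosh^2\xi+0.92\big)\left(\frac{10^6\GeV}{M_1}\right)^{1/3}.
\end{equation}

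Our reference point is
\begin{equation}
\label{point}
(M_1,M_2,M_3)=(3,6,9)\times10^5\GeV\,,\qquad\cosh\xi=4\,.
\end{equation}
Its washout parameters are $K_{ie}=(0,47,47)$ and $K_{i\mu}=K_{i\tau}=(350,374,374)$. Without ${\rm R}_e$, the electron asymmetry would be suppressed by ${\rm e}^{-\tau_e(0)}<{\rm e}^{-120}$. Instead, with $\omega_{32}^{1/3}=4.18\times10^9\GeV$, we find
\[
S_e=-2.68\times10^{-4}\,,\qquad q_0=-5.8\times10^{-7}\,,\qquad B/s=7.3\times10^{-10}\,\kappa\,.
\]
The decoupling times are $\eta_e=9.3/M_2$ and $\eta_s=11.6/M_1$. Equation~(\ref{kappa}) gives $\kappa\approx0.25$, and Appendix~\ref{app:bound} gives $\kappa\geq0.169$. Thus,
\begin{equation}
\label{result}
\frac Bs\approx1.8\times10^{-10}\,,\qquad\text{with the lower bound}\qquad\frac Bs\geq1.2\times10^{-10}\,.
\end{equation}
Both numbers exceed the observed BAU, which is reached by lowering $\xi$. Table~\ref{tab} lists the required values for three choices of $M_1$. At lower masses, ${\rm R}_e$ equilibrates before the wash-in ends, and $\kappa$ falls exponentially.

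\begin{table}[t]
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$M_1/{\rm GeV}$&$\cosh^2\xi$&$M_1\eta_s$&$\kappa$&$\sum_{ia}K_{ia}$&$\omega_{32}^{1/3}/{\rm GeV}$&${\rm tr}\,\Gamma/\omega_{32}^{1/3}$\\
\hline
$10^5$&$34$&$12.6$&$0.041$&$4.8\times10^3$&$2.0\times10^9$&$0.14$\\
$3\times10^5$&$7.5$&$10.6$&$0.24$&$1.1\times10^3$&$4.2\times10^9$&$0.05$\\
$10^6$&$7.9$&$10.7$&$0.34$&$1.2\times10^3$&$9.3\times10^9$&$0.08$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}Parameters for which Eqs.~(\ref{kappa}) and~(\ref{refBAU}) give the observed BAU. In all rows, $M_2\eta_e=9.3$.}
\end{table}

The sum $\sum_{ia}K_{ia}$ measures the cancellations in the seesaw relation. It is $5.4\times10^3$ for the example of Ref.~\cite{G}, so the points in Table~\ref{tab} need smaller cancellations. The zero in $K_{1e}$ is helpful but not essential for the wash-in. If $K_{1e}$ were as large as $K_{2e}$, then $\eta_e$ would double, and for $M_1=10^6\GeV$, $\kappa$ would fall from $0.34$ to $0.19$.

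\paragraph*{Two sterile neutrinos.--}
For $\xi=0$, $N_1$ decouples. Equation~(\ref{ref}) then describes the minimal seesaw with $K_{ie}=47$ and $K_{i\mu}=K_{i\tau}=23$, without large cancellations. We take $M_2=10^6\GeV$ and $M_3=(1+\epsilon)M_2$ with $\epsilon\ll1$.

Now $G_s=G_e$, and $V_1$ is absent from Eq.~(\ref{zeromode}). This gives $V=\frac{83}{273}S_e/G_e$ and, with Eq.~(\ref{SoverG}),
\begin{equation}
q_0=\frac{398}{273}\,\GR\frac{S_e}{G_e}=-5.3\times10^{-8}\,(2\epsilon)^{-2/3}\,.
\end{equation}
The decoupling times, $M_2\eta_e=10.1$ and $M_2\eta_s=9.1$, are close. Hence $q\approx q_0{\rm e}^{-1.1\GR\eta}$ up to both of them, and
\[
\kappa\approx\tfrac56{\rm e}^{-1.1\GR\eta_e}-\tfrac{8}{15}{\rm e}^{-1.1\GR\eta_s}=0.14\,.
\]
We obtain $B/s\approx9.4\times10^{-12}(2\epsilon)^{-2/3}$. This is the observed value for $\epsilon\approx0.02$, where ${\rm tr}\,\Gamma/\omega_{32}^{1/3}\approx0.03$. For comparison, studies of resonant decays at similar masses require splittings between $10^{-8}$ and $10^{-4}$~\cite{Brivio,Brdar}.

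\paragraph*{Accuracy.--}
The bound in Eq.~(\ref{result}) holds for the leading-order source and the two-stage evolution of Section~\ref{sec:calc}. We estimate the omitted effects at the reference point as follows. These are estimates, not rigorous bounds.
\begin{enumerate}
\item The next order in $Y$ changes $S_e$ by about $-12\%$ (Appendix~\ref{app:nlo}). Higher orders in $\GR$ during the first stage are of relative size $\GR/G_e\approx3\times10^{-3}$.

\item The electron asymmetry decays at $T\approx0.6\,G_e\approx40M_1$, where mass corrections to the $G_{ia}$ are at the per-cent level. LNV reactions of the more strongly coupled flavours set in somewhat later, at about the time when the light-quark Yukawa interactions equilibrate. They modify Eq.~(\ref{zeromode}) and thereby the term $\frac{3}{10}V$ in Eq.~(\ref{q0}). In the extreme case of LNV equilibrium from the start, $V=0$, and $|q_0|$ increases by $7\%$.

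\item Correlations between $\ell_e$ and $\ell_\mu$ are damped by the muon Yukawa interaction~\cite{Beneke}. They feed back through the sterile neutrinos at relative order $\sum_i|Y_{i\mu}|^2/h_\mu^2\approx0.07$.

\item The usual decay asymmetries are at most of order $[YY^\dagger]_{ii}/8\pi\sim10^{-9}$. After strong washout, they contribute $|B/s|\lesssim10^{-14}$.

\item One-loop corrections to $m_{ab}$ are absorbed by rescaling the rows of $Y$ by a few per cent~\cite{LMP}.
\end{enumerate}
The main uncertainty, of order one, comes from the momentum averaging in Eqs.~(\ref{kin}). It can be compensated by changing $\xi$. For instance, Ref.~\cite{G} uses half of the source~(\ref{source}) and twice our relativistic washout rate. Adopting both would divide $q_0$ by four. For $M_1=3\times10^5\GeV$, the observed BAU would then follow at $\cosh^2\xi\approx31$, where the expansion parameter is still about $0.2$.

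\section{Conclusions}
\label{sec:concl}

Leptogenesis from oscillations of non-degenerate sterile neutrinos above the electroweak scale does not require a weakly washed-out flavour. The right-handed electrons record the time integral of the flavour asymmetries, which follows from the linear equations~(\ref{kirchhoff})--(\ref{sumrule}). The reactions that erase the original asymmetries then convert this charge into $B-L$. The seesaw thus provides its own initial condition for wash-in Leptogenesis.

We have demonstrated this for inverted ordering with maximal $m_{ee}$, where survival in a single flavour is impossible for any choice of couplings. The BAU is obtained for mass ratios $1:2:3$ and $10^5\GeV\lesssim M_1\lesssim10^6\GeV$, and for two sterile neutrinos with a splitting of about $2\%$. Equation~(\ref{general}) extends the three-neutrino result to generic light-neutrino parameters, to leading order in the large couplings. A large signal in neutrinoless double beta decay would therefore not exclude this type of Leptogenesis. The correction to the Higgs mass parameter is small, $\sum_i[YY^\dagger]_{ii}M_i^2/16\pi^2\approx(13\GeV)^2$ at the reference point.

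Where weak washout is possible, the scenario of Ref.~\cite{G} still reaches lower masses and reheat temperatures. Here, the masses must lie above the equilibration temperature of ${\rm R}_e$. The reheat temperature must be a few times $\omega_{32}^{1/3}$, that is, of order $10^{10}\GeV$. Our results are analytic. A momentum-resolved numerical solution would reduce the uncertainty in the normalisation and locate the boundaries of the viable region.

\appendix
\numberwithin{equation}{section}

\section{Lower Bound on the Wash-In Efficiency}
\label{app:bound}

We consider Eqs.~(\ref{stage2}) with $p_e=p_s=q=q_0$ at $\eta=0$, and we assume $\tau_s\geq\tau_e$ at all times. By linearity, we may take $q_0=1$. Let
\[
d_{e,s}=p_{e,s}-q\,,\quad j=-\dot q/\GR\,,\quad\Lambda_{e,s}=-\dot\tau_{e,s}\geq0\,,
\]
and $\sigma=\frac{11}{10}+\frac{25}{78}+\frac{32}{555}=\frac{711}{481}$. Then
\begin{equation}
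\dot d_{e,s}=-\Lambda_{e,s}d_{e,s}+\GR j\,,\qquad
\frac{dj}{d\eta}=-\sigma\GR j+\tfrac{25}{78}\Lambda_ed_e+\tfrac{32}{555}\Lambda_sd_s\,.
\end{equation}
All off-diagonal coefficients of this linear system are non-negative, and so are the initial values $(d_e,d_s,j)=(0,0,\frac{11}{10})$. The three functions therefore stay non-negative. The equation for $j$, and the inequality $j\leq\frac{11}{10}q$ that follows from Eqs.~(\ref{stage2}), imply
\begin{equation}
\label{jq}
j\geq\tfrac{11}{10}{\rm e}^{-\sigma\GR\eta}\,,\qquad q\geq{\rm e}^{-11\GR\eta/10}\,.
\end{equation}

Let $\langle\cdot\rangle_{e,s}$ denote the average over $\eta\geq0$ with the cumulative distribution function ${\rm e}^{-\tau_{e,s}(\eta)}$. Integrating the equations for $p_{e,s}$ gives $p_{e,s}(\infty)=\langle q\rangle_{e,s}$. After an integration by parts,
\begin{equation}
\kappa=\tfrac56\langle q\rangle_e-\tfrac{8}{15}\langle q\rangle_s
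=\tfrac{3}{10}\langle q\rangle_e+\tfrac{8}{15}\GR\int_0^\infty\big({\rm e}^{-\tau_e}-{\rm e}^{-\tau_s}\big)\,j\,d\eta\,.
\end{equation}
The bracket is non-negative. We insert the inequalities~(\ref{jq}), integrate by parts again and apply Jensen's inequality to the averages $\langle\cdot\rangle_e$. With $\bar\eta=\langle\eta\rangle_e$,
\begin{equation}
\kappa\geq\tfrac{3}{10}{\rm e}^{-11\GR\bar\eta/10}+\frac{44}{75\sigma}\Big[{\rm e}^{-\sigma\GR\bar\eta}-\big\langle{\rm e}^{-\sigma\GR\eta}\big\rangle_s\Big]\,.
\end{equation}

At the reference point, $\tau_s\geq\tau_e$ holds term by term in Eqs.~(\ref{tau}). We use $I(9)=0.0516$, $\int_9^\infty I\,dz=0.066$ and $\int_{13.5}^\infty I\,dz=0.002$. First,
\[
\bar\eta=\int_0^\infty(1-{\rm e}^{-\tau_e})\,d\eta\leq\frac{9}{M_2}+\int_{9/M_2}^\infty\tau_e\,d\eta<\frac{10}{M_2}\,,
\]
so that $\GR\bar\eta<0.934$. Second, $\tau_s(9/M_1)>4.4$. Splitting the average at $\eta=9/M_1$ gives
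\[
\langle{\rm e}^{-\sigma\GR\eta}\rangle_s\leq{\rm e}^{-4.4}+{\rm e}^{-9\sigma\GR/M_1}<0.096\,.
\]
Altogether, $\kappa\geq0.1074+0.3968\,(0.2514-0.096)>0.169$.

\section{First Correction to the Source}
\label{app:nlo}

We iterate Eqs.~(\ref{kin}) once more for the couplings~(\ref{ref}). The terms in $x_a$ contribute only at higher order. Up to corrections of relative size $1/\cosh^2\xi$, the matrix $\Gamma$ has rank one, so $\Gamma_{3k}\Gamma_{k2}=\Gamma_{32}\Gamma_{kk}$. We work in units where $\omega_{32}=1$ and define $P(\eta)=\int_\eta^\infty{\rm e}^{-\im(\eta'^3-\eta^3)/3}d\eta'$. Then
\begin{equation}
\int\delta_{\pm32}\,d\eta=r\Gamma_{\pm32}\int d\eta\,P\,\Big\{1-\sum_k\Gamma_{kk}\big[(\tfrac12+\im\mathfrak h)F_{k2}+(\tfrac12-\im\mathfrak h)F_{3k}\big]\Big\}\,,
\end{equation}
where $F_{kk}=\eta$. The source $S_e$ is proportional to the imaginary part of the integral on the right, whose leading term is $-J$.

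Rotating the contour gives $P=-\im\int_0^\infty{\rm e}^{-z}(\eta^3-3\im z)^{-2/3}dz$, and thus, for large $\eta_c$,
\[
\int_0^{\eta_c}P\,\eta\,d\eta=\frac\pi6-\im(\ln\eta_c+0.07)\,.
\]
The logarithm is cut off when $N_k$ equilibrates. Replacing $\eta$ by $(1-{\rm e}^{-\Gamma_{kk}\eta})/\Gamma_{kk}$ amounts to $\ln\eta_c=\ln(1/\Gamma_{kk})+0.42$.

In the other integrals, we scale out the latest of the three times:
\[
\int PF_{kl}\,d\eta=-\im\int_0^1du\int_0^udu'\,\frac{1}{1-u^3+\omega_{kl}(u^3-u'^3)-\im0}\,.
\]
This gives $\int PF_{32}=-\im\pi/(3\sqrt3)$ and ${\rm Re}\int PF_{31}=0$. With $\omega_{12}=-3/5$, it also gives
\[
{\rm Re}\int PF_{12}\,d\eta=\frac{5\pi}{24}\int_0^1\Big(\frac{5+3u'^3}{8}\Big)^{-2/3}du'=0.82\,.
\]
We drop the remaining term in $\Gamma_{11}$, which is enhanced neither by $\mathfrak h$ nor by a logarithm. Restoring units,
\begin{align}
\frac{\delta S_e}{S_e}\approx\frac{1}{J\omega_{32}^{1/3}}\bigg\{&\mathfrak h\Big[\frac\pi6(\Gamma_{22}-\Gamma_{33})+0.82\,\Gamma_{11}\Big]\notag\\
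&-\frac12\sum_{k=2,3}\Gamma_{kk}\Big[\ln\frac{\omega_{32}^{1/3}}{\Gamma_{kk}}+1.1\Big]\bigg\}\,.
\end{align}
At the reference point, $\Gamma_{kk}=(15,34,51)\,g$ and $g/\omega_{32}^{1/3}=1.0\times10^{-3}$. The thermal mass contributes $+1\%$ and the damping $-13\%$. The next term in the thermal mass is of order $(\mathfrak h|\Gamma_{32}|/\omega_{32}^{1/3})^2\approx4\%$.

\end{document}
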